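\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\title{On periodicity of subtractive continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hermite's problem for algorithms which, like that of Euclid, are given by a finite rule and only subtract one coordinate from another. For every $n\geq 3$ we construct such an algorithm with the following property. Applied to the powers $1,\alpha,\dots,\alpha^{n-1}$ of a positive real number, each repeated a fixed number of times, it gives an eventually periodic expansion if and only if $\alpha$ is algebraic of degree $n$. The same holds for arbitrary bases of real number fields. The expansion converges to the input, and its period gives a unit. The algorithm does not use the conjugates or the minimal polynomial of the input, and the unit rank is arbitrary. We also bound the unit given by a cubic Jacobi--Perron period in terms of the length of the period.
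\end{abstract}

\tableofcontents

\section{Introduction}

The continued fraction $\alpha=[a_0,a_1,a_2,\dots]$ of a positive irrational number can be obtained by subtractions alone. Start from $(\alpha,1)$ and repeat
$$
(x_1,x_2)\longmapsto
\begin{cases}(x_1-x_2,\,x_2)&\text{if }x_1>x_2,\\ (x_1,\,x_2-x_1)&\text{if }x_2>x_1.\end{cases}
$$
The first subtraction occurs $a_0$ times, then the second occurs $a_1$ times, and so on. In this language the classical periodicity theorem reads as follows.

\begin{theo}[Lagrange's theorem]\label{lag}~
\begin{enumerate}[{\rm (i)}]
\item The sequence of subtractions is eventually periodic exactly when $\alpha$ has degree two.
\item In that case one period multiplies the vector by a unit of infinite order in $\Q(\alpha)$.
\end{enumerate}
\end{theo}

Hermite \cite{hermite} asked for an analogue in higher degree. Jacobi, Perron, Brun and Selmer proposed algorithms of the same kind as the one above: a fixed finite rule inspects the signs of some integral linear forms and then subtracts one coordinate from another. We call these \emph{finite subtractive algorithms} (Definition \ref{fsa}). None of the classical ones is known to satisfy Theorem \ref{lag} in any degree $n\geq3$. Our main result is that some finite subtractive algorithm does, if the coordinates of the input may be repeated.

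\begin{theo}[Theorem \ref{main}]\label{intro-main}
Let $n\geq3$. There are a finite subtractive algorithm in dimension $N=3n+c$, where $c$ is an absolute constant, and a map $\iota:\R^n\to\R^N$ which only repeats coordinates, such that the following hold for every $v\in\R_{>0}^n$.
\begin{enumerate}[{\rm (i)}]
\item The expansion of $\iota(v)$ is infinite and eventually periodic if and only if $1,v_2/v_1,\dots,v_n/v_1$ is a basis of a number field $F$.
\item In that case some period multiplies all $N$ coordinates by the inverse of a Pisot unit which generates $F$.
\item If $v_1,\dots,v_n$ are linearly independent over $\Q$, then the expansion is infinite and converges to $v$.
\end{enumerate}
\end{theo}

In particular, a number $\alpha>0$ is algebraic of degree $n$ if and only if the expansion of $\iota(1,\alpha,\dots,\alpha^{n-1})$ is infinite and eventually periodic.

The proof has three parts. In Section \ref{prelim} we show that a word of subtractions can multiply three copies of a reduced basis by a unit. In Section \ref{memory} we arrange these words into an algorithm which has unbounded memory. In Sections \ref{counters} to \ref{period} we remove the memory by storing it in differences of additional coordinates. This is the main step. No coordinate can ever increase, so every operation uses up part of a finite supply. Moreover, the additional coordinates must themselves become exactly periodic. We meet the first difficulty by counting in units which decrease geometrically, and the second by the contraction of a Pisot unit at the other places of $F$.

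Section \ref{jp} concerns the Jacobi--Perron algorithm itself. We cannot decide Jacobi's question whether it is periodic on all cubic bases. We prove the following about the periods that do occur.

\begin{theo}[Theorem \ref{jpthm}]\label{intro-jp}
Let $\Lambda$ be a lattice in a real cubic field, with ring of multipliers $\OO$.
\begin{enumerate}[{\rm (i)}]
\item If a basis of $\Lambda$ has a Jacobi--Perron period of length $p$ whose unit is a $k$-th power in $\OO$, then $k\leq Cp2^p$, where $C$ is an absolute constant.
\item For each $p$, the bases of $\Lambda$ have only finitely many periods of length $p$, and these can be effectively determined.
\end{enumerate}
\end{theo}

Theorem \ref{intro-main} has limitations. The algorithm is effective, but it simulates a counter machine and is far too slow for practical use. Its $c$ auxiliary coordinates are never subtracted from the other $3n$, and the convergents in (iii) are formed from the latter. We do not know whether one can take $N=n$.

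\paragraph{Relation to preceding works}

\subparagraph{Hermite's problem}
The periodic algorithms in the literature use algebraic information about the input. Bekki \cite{bekki}, building on Lagarias \cite{lagarias} and Beukers \cite{beukers}, expands the geodesic defined by all conjugates of a basis, and proves periodicity when the unit rank is one. Karpenkov's $\sin^2$-algorithm is subtractive, and is periodic in the totally real cubic case \cite{karp1} and in the complex cubic case \cite{karp2}. Its rule is a nonlinear function of the three conjugate vectors. The algorithms of Tamura and Yasutomi \cite{ty} and of Murru \cite{murru} use the norm or the minimal polynomial. See \cite{karp0} for the history. In Theorem \ref{intro-main} the rule is finite and linear, it sees only the given real numbers, and the degree is arbitrary.

\subparagraph{Methods}
Counter machines are due to Minsky \cite{minsky}. Their simulation by piecewise linear maps is a standard idea, see \cite{kcg}; the usual simulations add as well as subtract. Trying all algebraic candidates in turn is Gold's identification by enumeration \cite{gold}. The finiteness argument in Proposition \ref{per} follows that of Bertrand \cite{bertrand} and Schmidt \cite{schmidt} for expansions in a Pisot base.

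\subparagraph{Jacobi--Perron periods}
Every real cubic field contains a periodic basis \cite{dubois}. For $p=1$ the order in Theorem \ref{intro-jp} is generated by the unit, and sharper results go back to Nagell, see \cite{louboutin}. Identities like \eqref{cramer} also appear in \cite{karp2}. We use linear forms in logarithms in the way they are used for cycles of the $3x+1$ map \cite{sdw}.

\section{Preliminaries on subtractive words}\label{prelim}

We fix $n\geq3$. Vectors are columns, and inequalities between vectors or matrices are meant entrywise.

\subsection{Definitions}

A \emph{subtraction} is an operation $x_i\leftarrow x_i-x_j$ with $i\neq j$. It is \emph{legal} at a positive vector $x$ if $x_i>x_j$. A \emph{word} is a finite sequence of subtractions. It defines a linear map, and it is legal at $x$ if its subtractions are legal in turn.

\begin{dfn}\label{fsa}
A \emph{finite subtractive algorithm} in dimension $N$ consists of a finite set of states, one of which is initial, and the following data for each state.
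\begin{enumerate}[{\rm (i)}]
\item A partition of $\R_{>0}^N$ into finitely many cones, each defined by finitely many homogeneous linear equations and inequalities with integer coefficients.
\item For each cone, either the order to stop, or a next state together with at most one subtraction, which is legal on that cone.
\end{enumerate}
The \emph{expansion} of $x\in\R_{>0}^N$ is the sequence of subtractions performed when the algorithm is started at $x$ in the initial state.
\end{dfn}

The additive forms of the classical algorithms are of this kind. The states can be removed, see Remark \ref{nostate}.

The \emph{Jacobi--Perron run} of $x\in\R_{>0}^n$ is defined as follows. For $i=1,2,\dots,n,1,2,\dots$ in turn, subtract $x_i$ from each other coordinate as long as this is legal. The run is \emph{interrupted} if one of these coordinates is then equal to $x_i$. This never happens if the coordinates of $x$ are linearly independent over $\Q$.

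\begin{thm}[Perron \cite{perron}]\label{perron}
Suppose that the Jacobi--Perron run of $x$ is never interrupted. Let $P_k^{-1}\in SL_n(\Z)$ be the linear map defined by its first $k$ turns. Then the directions of all columns of $P_k$ tend to the direction of $x$. \qed
\end{thm}

We work with triples $X=(X^1,X^2,X^3)\in(\R^n)^3$, whose members we call \emph{blocks}. Put $d(x)=(x,x,x)$. A word in these $3n$ coordinates sends $d(x)$ to $(G^1x,G^2x,G^3x)$ for certain integer matrices $G^1,G^2,G^3$. We call the word \emph{regular} if, for each of its prefixes, at least one of the three matrices lies in $GL_n(\Z)$.

Let $B\geq0$ be an integer matrix and let $i\neq l$. The operation $X^l\leftarrow X^l-BX^i$ is given by a word. Since coordinates only decrease, this word is legal at a positive triple whenever its result is positive.

\subsection{Loops associated to reduced bases}

We call $z\in\R_{>0}^n$ an \emph{algebraic basis} if the coordinates of $z/z_1$ form a basis of a number field $F\subset\R$. Normalize $z_1=1$, and let $z^*$ be the dual basis for the trace. For embeddings $\sigma,\sigma'$ of $F$ we have
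\begin{equation}\label{dual}
{}^t\sigma(z^*)\,\sigma'(z)=\delta_{\sigma\sigma'}.
\end{equation}
We call $z$ \emph{reduced} if $z^*>0$.

\begin{lem}\label{red}
Let $z$ be an algebraic basis. Suppose $z=C_ky_k$ with $y_k>0$ and $C_k\in GL_n(\Z)$, and that the directions of the columns of $C_k$ tend to that of $z$. Then $y_k$ is reduced for all large $k$. In particular, reduced algebraic bases exist.
\end{lem}

\begin{proof}
The vector $y_k^*$ is a positive multiple of ${}^tC_kz^*$. This is eventually positive, because ${}^tz^*z=1$. For the last assertion, apply Theorem \ref{perron} to any algebraic basis.
\end{proof}

\begin{dfn}
A \emph{loop} for an algebraic basis $z$ is a regular word $W$, legal at $d(z)$, with the following property. There is a matrix $A>0$ in $GL_n(\Z)$ such that $W$ sends $d(x)$ to $d(A^{-1}x)$ for all $x$, and $Az=\lambda z$ with $\lambda\geq8$ and $|\sigma(\lambda)|<1$ for every embedding $\sigma\neq\mathrm{id}$ of $F$.
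\end{dfn}

Thus $\lambda$ is a Pisot unit which generates $F$ and preserves $\sum_i\Z z_i$. The Perron--Frobenius theorem gives $\bigcap_kA^k\R_{>0}^n=\R_{>0}z$. Hence
\begin{equation}\label{forever}
W\text{ can be legally repeated for ever from }d(x)\iff x\in\R_{>0}z .
\end{equation}

\begin{prop}\label{loop}
Every reduced algebraic basis $z$ has a loop, and one can be computed from $z$.
\end{prop}

\begin{proof}
By Dirichlet's unit theorem, the ring of multipliers of $\sum_i\Z z_i$ contains a unit $\epsilon>1$ with $|\sigma(\epsilon)|<1$ for all $\sigma\neq\mathrm{id}$. These $n-1\geq2$ absolute values have product $1/\epsilon$, so each of them exceeds $1/\epsilon$. Define $E\in GL_n(\Z)$ by $Ez=\epsilon z$. By \eqref{dual}, we have $E^k=\sum_\sigma\sigma(\epsilon)^k\sigma(z)\,{}^t\sigma(z^*)$ for $k\in\Z$. Therefore, as $k\to\infty$,
\begin{equation}\label{asym}
E^k=\epsilon^kz\,{}^tz^*+o(1),\qquad E^{-k}=o(\epsilon^k).
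\end{equation}
Since $z\,{}^tz^*>0$, we may replace $\epsilon$ by a power and assume $E-I\geq0$ and $E-E^{-1}\geq0$. The word has four parts.

(1) The vectors $(I-E^{-1})z$ and $(I-E^{-2})z$ are positive. By Theorem \ref{perron}, the Jacobi--Perron run of $z$ reaches a matrix $P$ with $(I-E^{-1})P\geq0$ and $(I-E^{-2})P\geq0$. Apply this part of the run to the third block. It sends $d(x)$ to $(x,x,P^{-1}x)$.

(2) For $l=1,2$, perform $X^l\leftarrow X^l-(I-E^{-l})PX^3$. The result is $(E^{-1}x,E^{-2}x,P^{-1}x)$.

(3) Choose $k\geq2$ with $\epsilon^k\geq8$, $E^k>0$ and $P^{-1}E^k>0$. This is possible by \eqref{asym}, because $P^{-1}z>0$. Use the identity
$$
E^{-(m+1)}x=E^{-(m-1)}x-(E-E^{-1})E^{-m}x
$$
for $m=2,\dots,k-1$, changing the first two blocks alternately. They become $E^{-(k-1)}x$ and $Y=E^{-k}x$, in some order.

(4) Subtract $(E-I)Y$ from the block $E^{-(k-1)}x$, and $(P^{-1}E^k-I)Y$ from the third block. The result is $d(E^{-k}x)$.

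For $x=z$ the result of each operation is positive, so the word is legal at $d(z)$. Each operation changes one block, while the other two are images of $x$ under $GL_n(\Z)$. So the word is regular, and it is a loop with $A=E^k$. Finally, exact arithmetic in $F$ decides whether a given word is a loop, so a loop is found by search.
\end{proof}

\subsection{Returning to the diagonal}

A loop applied to the wrong vector breaks off after some prefix. The next lemma restores three equal blocks. For a matrix $M=(m_{ab})>0$, put
$$\Theta(M)=\max_{a,b,e,f}\frac{m_{ab}m_{ef}}{m_{af}m_{eb}}.$$

\begin{lem}\label{return}
Let $x>0$ and $X=(G^1x,G^2x,G^3x)>0$, where the $G^l$ are integer matrices and $G^i\in GL_n(\Z)$ for some $i$. Let $j\geq1$. There is an effective procedure which uses only $G^1,G^2,G^3,j$, comparisons of coordinates of $X$, and legal subtractions, and which ends in one of two ways.
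\begin{enumerate}[{\rm (a)}]
\item It stops because the coordinates of $x$ are linearly dependent over $\Q$.
\item After at least one subtraction it has changed all three matrices into $M^{-1}$, where $M\in GL_n(\Z)$, $M>0$ and $\Theta(M)\leq1+1/j$.
\end{enumerate}
\end{lem}

\begin{proof}
Perform the Jacobi--Perron run on the block $X^i$, and record $P_k$. If the run is interrupted, we are in case (a). Put $M=(G^i)^{-1}P_k$, so that the current value of the block is $Y=M^{-1}x$. If the run is never interrupted, Theorem \ref{perron} shows that the directions of the columns of $M$ tend to that of $x$. Hence at some point $M>0$, $\Theta(M)\leq1+1/j$, and $G^lM>0$ for all $l$. As soon as this happens, subtract $(G^lM-I)Y$ from $X^l$ for both $l\neq i$.
\end{proof}

\section{Subtractive continued fractions}

\subsection{An algorithm with unbounded memory}\label{memory}

Suppose we are given reduced algebraic bases $z^{(1)},z^{(2)},\dots$ and a loop $W_j$ for each $z^{(j)}$. Write $A_j$ for the matrix of $W_j$. We specify this sequence below.

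\begin{algo}\label{A1}
Let $v^{(1)}=v\in\R_{>0}^n$. For $j=1,2,\dots$ perform the following \emph{stage}, which starts from $d(v^{(j)})$.
\begin{list}{}{}
\item[{\it Loop}:] Apply $W_j$ again and again, until the next subtraction would be illegal.
\item[{\it Return}:] Apply Lemma \ref{return}, with the matrices of the prefix of $W_j$ executed last. In case (a), stop. In case (b), call the result $d(v^{(j+1)})$.
\end{list}
\end{algo}

Lemma \ref{return} applies because $W_j$ is regular. We say that $v$ is \emph{caught} at stage $j$ if the loop of that stage never ends. By \eqref{forever}, this means that $v^{(j)}\in\R_{>0}z^{(j)}$.

Now we define the sequence. Fix a reduced algebraic basis $z^{(0)}$. Fix also a computable list $w^{(1)},w^{(2)},\dots$ of the algebraic bases with first coordinate $1$, in which each of them appears infinitely often. Suppose that $z^{(i)}$ and $W_i$ have been defined for $1\leq i<j$. Run the first $j-1$ stages on $w^{(j)}$ in exact arithmetic. At the beginning of each stage we can test whether $w^{(j)}$ is caught there; if it is not, the stage ends. If $w^{(j)}$ reaches stage $j$ as a reduced basis, let $z^{(j)}$ be that basis. Otherwise let $z^{(j)}=z^{(0)}$. Take $W_j$ from Proposition \ref{loop}. Then $j\mapsto W_j$ is a computable function, which does not depend on the input $v$.

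\begin{prop}\label{catch}~
\begin{enumerate}[{\rm (i)}]
\item Suppose that the coordinates of $v$ are linearly independent over $\Q$. Then Algorithm \ref{A1} does not stop. At infinitely many times the word executed so far acts as $d(x)\mapsto d(C^{-1}x)$, for matrices $C>0$ in $GL_n(\Z)$ whose columns tend to $v$ in direction.
\item A vector $v\in\R_{>0}^n$ is caught at some stage if and only if it is an algebraic basis.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Case (a) does not occur. After $j$ stages we have $v=C_jv^{(j+1)}$, where $C_0=I$ and $C_j=C_{j-1}A_j^{r_j}M_j$, with $r_j\geq0$ and $M_j$ as in Lemma \ref{return}. If $v$ is caught at stage $j$, take the matrices $C_{j-1}A_j^r$ with $r\geq1$ and use the Perron--Frobenius theorem.

Otherwise take the $C_j$. Multiplication on the left by an invertible non-negative matrix does not increase $\Theta$, so $\Theta(C_j)\leq1+1/j$. Thus the angles between the columns of $C_j$ tend to zero. Since $v$ is a positive combination of these columns, the assertion follows.

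(ii) If $v$ is caught at stage $j$, it is proportional to $C_{j-1}z^{(j)}$, which is an algebraic basis. Conversely, suppose that $v$ is an algebraic basis which is never caught. By (i) and Lemma \ref{red}, $v^{(j)}$ is reduced for all large $j$. Choose such a $j$ with $w^{(j)}=v/v_1$. By definition $z^{(j)}$ is proportional to $v^{(j)}$, so $v$ is caught at stage $j$. This is a contradiction.
\end{proof}

We next write Algorithm \ref{A1} as a finite program with $s$ counters $c_1,\dots,c_s\in\Z_{\geq0}$, which are initially zero. An \emph{instruction} of the program does one of the following: it increases a counter by one, decreases a nonzero counter by one, tests a counter for zero, compares two coordinates of $X$, performs a legal subtraction in $X$, or stops. By Minsky's theorem \cite{minsky}, a fixed number of counters suffices to evaluate any computable function. Since words and matrices can be coded by integers, we may take $s$ to be an absolute constant.

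We organize stage $j$ as follows. The program computes the code of $W_j$. It applies $W_j$ by a routine called a \emph{pass}, which decodes the subtractions one by one and checks each for legality before performing it. A completed pass restores the counters to their previous values. The number of instructions in a pass, completed or not, has a computable bound $S_j$ depending only on $j$. We choose $S_j\geq j$. Before the first pass, the program counts from $0$ up to $3S_j$ in a counter which the passes do not use. It clears this counter when the loop ends.

We divide the execution into \emph{rounds}. Each pass is a round, and every other instruction is a round by itself. Put $m=3+c_1+\dots+c_s$. Then
\begin{equation}\label{round}
\text{a round has at most $m/3$ instructions, where $m$ is taken at its beginning.}
\end{equation}

\subsection{Counters made of subtractions}\label{counters}

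We append $2s+6$ \emph{auxiliary} coordinates to $X$:
\begin{itemize}
\item two \emph{units} $\tau$ and $\tau'$, with $\tau\leq\tau'$;
\item two \emph{banks} $(y_0,\dots,y_s)$ and $(y_0',\dots,y_s')$;
\item a pair $(p,q)$.
\end{itemize}
The unit and the bank without a prime are called \emph{active}, and the others \emph{idle}. They will exchange roles, and the state records which ones are active. We write $\xi$ for the first coordinate of $X$.

The counters are represented by
$$
c_i=\left\lfloor\frac{y_0-y_i}{\tau}\right\rfloor,\qquad\text{where } y_0\geq y_i.
$$
To increase $c_i$, subtract $\tau$ from $y_i$. To decrease $c_i$, subtract $\tau$ from every coordinate of the active bank except $y_i$. To test whether $c_i=0$, test whether $y_0-y_i<\tau$. Put
$$
b=\min(y_0,\dots,y_s,y_0',\dots,y_s'),\qquad\mu=m\tau .
$$
Each instruction lowers $b$ by at most $\tau$. We use the following two routines to keep $b$ large in comparison with $\mu$.

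\begin{list}{}{}
\item[{\it Halving}:] If $4\xi\leq\tau$, put $t=\xi$. Otherwise, as long as $4\min(p,q)>\tau$, subtract the smaller of $p,q$ from the larger (and stop the algorithm if they are equal); then put $t=\min(p,q)$. Subtract $t$ from $\tau'$ as long as $2\tau'>\tau$. Exchange the roles of the two units.

\item[{\it Refinement}:] Perform a halving. Call the old active unit $\tau_{\rm old}$ and the new one $\tau$. Subtract $\tau$ from each coordinate of the idle bank as long as the result is at least $b$. Then subtract $\tau$ once more from those $y_i'$ which exceed $y_0'$. For each $i$, decrease the $i$-th counter of the active bank to zero using $\tau_{\rm old}$, and at each step increase the $i$-th counter of the idle bank using $\tau$. Exchange the roles of the two banks.
\end{list}

\begin{lem}\label{ref}
Suppose that a refinement starts with $b_{\rm old}>\mu_{\rm old}$ and does not stop the algorithm. Then it consists of finitely many legal subtractions, and of at least one. It preserves the values of the counters, and afterwards
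$$
\tau_{\rm old}/4<\tau\leq\tau_{\rm old}/2,\qquad b\geq b_{\rm old}-\mu_{\rm old},\qquad y_0-b\leq5\mu .
$$
\end{lem}

\begin{proof}
Euclid's algorithm on $(p,q)$ either reaches $p=q$ or makes the minimum arbitrarily small. So we obtain $t\leq\tau_{\rm old}/4$. The idle unit is at least $\tau_{\rm old}$ at the start, hence $t$ is subtracted from it at least once, and the bounds on $\tau$ follow.

After the next step, all $y_i'$ lie in $[b_{\rm old},b_{\rm old}+\tau)$. The extra subtraction gives $0\leq y_0'-y_i'<\tau$, so all counters of the idle bank are zero. The transfer therefore copies the counters correctly. During the extra subtraction and the transfer, each bank coordinate decreases by at most $(1+\sum_i c_i)\tau_{\rm old}\leq\mu_{\rm old}$. This proves the bound on $b$, and shows that all coordinates stay positive. Finally, the new $y_0$ is less than $b_{\rm old}+\tau$, so $y_0-b\leq\tau+\mu_{\rm old}\leq5\mu$.
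\end{proof}

\subsection{The algorithm}

Let $N=3n+2s+6$. For $v\in\R_{>0}^n$, let $\iota(v)\in\R_{>0}^N$ be the vector with $X=d(v)$, with $q=v_2$, and with all other auxiliary coordinates equal to $v_1$.

\begin{algo}[Subtractive continued fraction algorithm]\label{A2}~
\begin{list}{}{}
\item[{\it Preparation}:] Perform five halvings.
\item[{\it Main loop}:] Execute one round of the program of Section \ref{memory}, with the counters represented as in Section \ref{counters}. Then do the following.
\begin{enumerate}[{\rm (1)}]
\item Perform one refinement. Then perform further refinements as long as $4\xi\leq\tau$.
\item Subtract $\tau$ from each coordinate of the idle bank as long as the result is at least $b$. Then, as long as
$$b-\tau>6\Big(3\tau+\sum_{i=1}^s(y_0-y_i)\Big),$$
subtract $\tau$ from every coordinate of both banks.
\item As long as $p>3\xi$, subtract $\xi$ twice from $p$. Do the same for $q$.
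\end{enumerate}
\end{list}
\end{algo}

The description is a finite flow chart. Each of its tests asks for the signs of finitely many fixed integral linear forms, and each of its actions is a subtraction. So it is a finite subtractive algorithm in the sense of Definition \ref{fsa}, if we agree to stop before any illegal subtraction. By the next proposition, this convention is never used on an input $\iota(v)$.

\begin{prop}\label{well}
Start Algorithm \ref{A2} at $\iota(v)$.
\begin{enumerate}[{\rm (i)}]
\item Unless it stops at $p=q$, it carries out Algorithm \ref{A1} on $X$. All subtractions are legal, and each completed turn of the main loop contains a positive finite number of subtractions from auxiliary coordinates.
\item If the coordinates of $v$ are linearly independent over $\Q$, it does not stop.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We show that $b>6\mu$ at the beginning of every round. After the preparation, the counters are zero and $b=v_1\geq32\tau>18\tau=6\mu$.

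Suppose that $b>6\mu_0$ at the beginning of a round, where $\mu=\mu_0$. By \eqref{round}, the round lowers $b$ by at most $\mu_0/3$ and leaves $\mu\leq4\mu_0/3$. By Lemma \ref{ref}, after the first refinement we have
$$
b>6\mu_0-\tfrac13\mu_0-\tfrac43\mu_0>4\mu_0,\qquad \mu\leq\tfrac23\mu_0 .
$$
So $b>6\mu$ again. A further refinement lowers $b$ by at most $\mu$ and at least halves $\mu$, so it preserves this inequality. There are finitely many further refinements, because $\xi$ stays fixed while $\tau$ is halved.

Step (2) does not change the differences $y_0-y_i$. It preserves $b>6\mu$, because $3\tau+\sum_i(y_0-y_i)\geq\mu$. Steps (2) and (3) are clearly finite and legal.

(ii) All coordinates lie in $\Lambda=\sum_i\Z v_i$. The classes of $p=v_1$ and $q=v_2$ in $\Lambda/2\Lambda$ are linearly independent over $\Z/2\Z$. This remains true when one of $p,q$ is subtracted from the other, and when $2\xi$ is subtracted from one of them. Hence $p\neq q$ during every halving. Algorithm \ref{A1} does not stop either, by Proposition \ref{catch}.
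\end{proof}

\subsection{Periodicity}\label{period}

If $v$ is caught, the subtractions in $X$ are eventually periodic by construction. We now show that the same is true of the auxiliary coordinates.

\begin{prop}\label{per}
Suppose that $v$ is caught at a stage whose loop has eigenvalue $\lambda$. Then at the ends of two different turns of the main loop, Algorithm \ref{A2} is in the same state, and the second vector is $\lambda^{-l}$ times the first for some $l\geq1$.
\end{prop}

\begin{proof}
We may assume $v_1=1$. Then all coordinates lie in the lattice $\Lambda=\sum_i\Z v_i\subset F$, and $\lambda\Lambda=\Lambda$. From some time on, every round is a completed pass. Number these turns by $k$, and let $\xi_k,\tau_k$ be the values at the end of turn $k$. Then $\xi_{k+1}=\xi_k/\lambda$, and the counters have the same values at the end of every turn.

\emph{Step 1. The unit keeps pace with $X$.} Put $\rho_k=\tau_k/\xi_k$. By step (1) of the algorithm, $\rho_k<4$. If turn $k+1$ contains only one refinement, then $\rho_{k+1}>\lambda\rho_k/4\geq2\rho_k$. If it contains more, the last one starts with $\tau\geq4\xi$, so $\rho_{k+1}>1$. Therefore $1\leq\rho_k<4$ for all large $k$. For these $k$, the first refinement of turn $k+1$ starts with $\tau/\xi=\lambda\rho_k\geq8$. So every halving uses $t=\xi$, and $p,q$ are never again subtracted from anything. From now on we consider only such $k$.

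\emph{Step 2. All coordinates are $O(\xi_k)$.} At the end of turn $k$ we have $p,q\leq3\xi_k$ and $\tau'<4\tau<16\xi_k$. Step (2) of the algorithm gives
$$b\leq\tau+6\Big(3\tau+\sum_i(y_0-y_i)\Big)\leq\tau+6(m+s)\tau.$$
The coordinates of the idle bank are less than $b+\tau$. Those of the active bank are at most $b+5\mu$, by Lemma \ref{ref} and because step (2) does not change $y_0-b$. As $m$ is constant, the claim follows.

In turn $k+1$, every number which is subtracted is a coordinate of $X$ or a unit. Each is at least a fixed positive multiple of $\xi_k$. Hence the number of subtractions in a turn is bounded independently of $k$.

\emph{Step 3. Finiteness.} Multiply all values occurring in turn $k+1$ by $\lambda^k$. The values taken by the coordinates of $X$ then form a finite set independent of $k$.

Consider one of the two unit coordinates, or $p$, or $q$. Let $r_k\in\Lambda$ be $\lambda^k$ times its value at the end of turn $k$. Only $\xi$ is subtracted from it, a bounded number of times in each turn. So
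\begin{equation}\label{rec}
r_{k+1}=\lambda(r_k-e_k),
\end{equation}
where the $e_k$ lie in a finite subset of $\Lambda$. For $\sigma\neq\mathrm{id}$ we have $|\sigma(\lambda)|<1$, so \eqref{rec} shows that $\sigma(r_k)$ is bounded. By Step 2, $r_k$ itself is bounded. Thus $r_k$ takes finitely many values.

It follows that the normalized values taken by the units during a turn also form a finite set. Only units are subtracted from the banks. So each bank coordinate satisfies a relation \eqref{rec} with $e_k$ in a finite set, and it takes finitely many normalized values by the same argument. Since there are finitely many states, some pair consisting of a state and a normalized vector occurs twice.
\end{proof}

\begin{thm}[Subtractive Lagrange's theorem]\label{main}
Let $v\in\R_{>0}^n$, and consider the expansion of $\iota(v)$ by Algorithm \ref{A2}.
\begin{enumerate}[{\rm (i)}]
\item The expansion is infinite and eventually periodic if and only if $v$ is an algebraic basis.
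\item In that case some period multiplies all $N$ coordinates by $u^{-1}$, where $u$ is a Pisot unit which generates $F$ and preserves $\sum_i\Z v_i$.
\item If the coordinates of $v$ are linearly independent over $\Q$, then the expansion is infinite and converges to $v$ in the following sense. Infinitely many of its prefixes act on $X$ as $d(x)\mapsto d(C^{-1}x)$, for matrices $C>0$ in $GL_n(\Z)$ whose columns tend to $v$ in direction. In particular, the expansion determines $v$ up to a scalar.
\end{enumerate}
\end{thm}

\begin{proof}
Part (iii) follows from Propositions \ref{catch} (i) and \ref{well}. For its last sentence, note that another input with the same expansion lies in all the cones $C\R_{>0}^n$.

Let $v$ be an algebraic basis. It is caught by Proposition \ref{catch} (ii), and the algorithm does not stop by Proposition \ref{well}. The algorithm is deterministic and commutes with multiplication by positive scalars. So Proposition \ref{per} shows that the expansion is eventually periodic, and gives (ii) with $u=\lambda^l$.

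Conversely, suppose that the expansion is infinite and that $v$ is not an algebraic basis. Then $v$ is never caught, so infinitely many stages are completed. Each of them contains a subtraction in $X$. On the other hand, while stage $j$ counts up to $3S_j$, there are at least $j$ consecutive turns with no subtraction in $X$, and each of these turns contains a subtraction from an auxiliary coordinate. Thus the subtractions in $X$ occur infinitely often, with unbounded gaps. Such a sequence is not eventually periodic.
\end{proof}

\begin{rmk}\label{nostate}
The states can be absorbed into the vector. Append one coordinate for each state, equal to $q$ for the current state and to $p$ for the others. Whenever a coordinate is subtracted from $p$ or $q$, subtract it from the copies as well, and realize a change of state by a transposition. The two subtractions of $\xi$ in step (3) are performed together. The state can then be read from the vector as long as $p\neq q$, and we stop if $p=q$. In this way Theorem \ref{intro-main} holds, with a larger $N$, for a single map without memory, which acts on each of finitely many rational polyhedral cones by the inverse of a non-negative unimodular matrix.
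\end{rmk}

\section{Periods of the Jacobi--Perron algorithm}\label{jp}

This section is independent of the previous ones. One step of the Jacobi--Perron algorithm for three numbers is
$$
(x_0,x_1,x_2)\longmapsto(x_1-ax_0,\ x_2-bx_0,\ x_0),\qquad a=\lfloor x_1/x_0\rfloor,\quad b=\lfloor x_2/x_0\rfloor .
$$
Let $F\subset\R$ be a cubic field, and denote its other two embeddings by $x\mapsto x'$ and $x\mapsto x''$. Let $\Lambda\subset F$ be a lattice. A \emph{period of length $p$} is an orbit $(x^{(i)})_{i\in\Z}$ of positive bases of $\Lambda$ such that $x^{(i+p)}=\lambda^{-1}x^{(i)}$, taken up to a scalar and a shift of the index. We call $\lambda>1$ its \emph{unit}. Let $(a_i,b_i)$ be the digits of the step from $x^{(i-1)}$ to $x^{(i)}$. The last coordinate of each $x^{(i)}$ is the largest, so $0\leq a_i\leq b_i$ and $b_i\geq1$. The number $\lambda$ is an eigenvalue of a non-negative integer matrix for a positive eigenvector, so $|\lambda'|,|\lambda''|\leq\lambda$.

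\subsection{An upper bound for the unit}

Let $L$ be the dual lattice of $\Lambda$ for the trace. Let $\Delta=|\mathrm{disc}\,L|^{1/2}$, and let $\nu$ be the norm of the fractional ideal $L\OO_F$. The number
$$
D=\Delta/\nu=[L\OO_F:L]\,|d_F|^{1/2}\geq1
$$
depends only on the class of $\Lambda$. Put $\theta=\min(1,|\lambda'/\lambda''-1|)$. This is positive because $\lambda$ has degree three.

\begin{prop}\label{bound}
We have $\log\lambda\leq6\cdot2^p\log(3pD/\theta)$.
\end{prop}

\begin{proof}
The dual basis of $x^{(i)}$ has the form $(q_{i-2},q_{i-1},q_i)$, where
$$q_i=q_{i-3}+a_iq_{i-2}+b_iq_{i-1},\qquad q_{i+p}=\lambda q_i.$$
By Theorem \ref{perron} and Lemma \ref{red}, $q_i>0$ for large $i$, and hence for all $i$. Thus the $q_i$ are increasing.

By \eqref{dual}, the matrix whose rows are $(q_i,q_{i+1},q_{i+2})$ and its two conjugates sends $x^{(i+2)}$ to ${}^t(1,0,0)$. Its determinant has absolute value $\Delta$. The first row shows that the last coordinate of $x^{(i+2)}$ is less than $1/q_{i+2}$. We express this coordinate by Cramer's rule. In the other two rows we use that it is the largest coordinate. This gives
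\begin{equation}\label{cramer}
|q_i'q_{i+1}''-q_{i+1}'q_i''|<\frac{\Delta}{q_{i+2}},\qquad|q_{i+2}'|\leq|q_i'|+|q_{i+1}'|,\qquad|q_{i+2}''|\leq|q_i''|+|q_{i+1}''| .
\end{equation}

The product of the numbers $t_i=q_{i+1}'q_i''/(q_i'q_{i+1}'')$ over a period is $\lambda'/\lambda''$. Since $e^{\theta/2}-1<\theta$, one of them satisfies $|t_i-1|\geq\theta/(2p)$. We shift the index so that $i=0$. We also divide $L$ and all the $q_i$ by $q_0$. This changes $\Delta$ and $\nu$, but it preserves $D$, $t_0$ and \eqref{cramer}. So we may assume $q_0=1$, and then $\nu\leq1$.

Put $R=3pD/\theta\geq3$. The lower bound for $|t_0-1|$ and the first inequality of \eqref{cramer} give $|q_1'|,|q_1''|\leq R\nu/q_2$. Therefore
$$\nu\leq|q_1q_1'q_1''|\leq R^2\nu^2/q_2,$$
so that $1<q_1<q_2\leq R^2\nu$. In particular $q_1\leq R^2$ and $\Delta/\nu^2\leq R^3$. By \eqref{cramer} and induction, $|q_i'|,|q_i''|\leq2^iR$ for all $i\geq0$.

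The binary cubic form $\nu^{-1}N_{F/\Q}(Sq_{i-1}+Tq_i)$ has integer coefficients and is irreducible, so its discriminant is a nonzero integer. Hence, for $i\geq1$,
$$
\nu^2\leq|q_{i-1}'q_i''-q_i'q_{i-1}''|\,|q_{i-1}q_i'-q_iq_{i-1}'|\,|q_{i-1}q_i''-q_iq_{i-1}''|\leq\frac{\Delta}{q_{i+1}}\,(2^{i+1}Rq_i)^2 .
$$
Thus $q_{i+1}\leq4^{i+1}R^5q_i^2$. Since $\lambda=q_p$, we obtain
$$
\frac{\log\lambda}{2^p}\leq\log R+\sum_{i\geq1}\frac{(i+1)\log4+5\log R}{2^{i+1}}=\frac72\log R+\frac32\log4\leq6\log R. \qedhere
$$
\end{proof}

\subsection{Application to units and ideal classes}

We use Baker's theorem in the following form, which follows from Matveev \cite{matveev}. Let $\beta_1,\beta_2$ be nonzero elements of a number field of degree at most $6$, and let $k_1,k_2$ be integers of absolute value at most $B$, where $B\geq2$. If $\beta_1^{k_1}\beta_2^{k_2}\neq1$, then
\begin{equation}\label{baker}
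\log|\beta_1^{k_1}\beta_2^{k_2}-1|\geq-C_0\max(1,h(\beta_1))\max(1,h(\beta_2))\log B,
\end{equation}
where $h$ is the logarithmic Weil height and $C_0$ is an effective absolute constant.

\begin{thm}\label{jpthm}
Let $\OO$ be the ring of multipliers of $\Lambda$.
\begin{enumerate}[{\rm (i)}]
\item If the unit of a period of length $p$ is $\eta^k$ with $\eta\in\OO$ and $k\geq1$, then $k\leq Cp2^p$, where $C$ is an effective absolute constant.
\item For each $p$, the lattice $\Lambda$ has only finitely many periods of length $p$, and they can be effectively determined.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We may assume $\eta>1$. Then $|\eta'|,|\eta''|\leq\eta$. Only finitely many cubic integers have all conjugates of absolute value at most $2$, so $\log\eta\gg1$. Here and below the implied constants are absolute.

Let $f=[\OO_F:\Z[\eta]]$. Since $\eta L=L$, we have $fL\OO_F\subset L$. Therefore
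$$D\leq f^3|d_F|^{1/2}\leq|\mathrm{disc}\,\Z[\eta]|^{3/2}\leq(2\eta)^9.$$
We apply \eqref{baker} with $\beta_1=\eta'/\eta''$ and $\beta_2=1$, and get $\log(1/\theta)\ll\log\eta\,\log2k$. Now Proposition \ref{bound} gives $k\ll2^p(\log3p+\log2k)$. Hence $k\ll p2^p$.

(ii) Write $\lambda$ in terms of at most two fundamental units of $F$. All conjugates of $\lambda$ have absolute value in $[\lambda^{-2},\lambda]$, so the exponents are $O_F(\log\lambda)$. By \eqref{baker}, we have $\log(1/\theta)\ll_F\log(2+\log\lambda)$. Proposition \ref{bound} then bounds $\lambda$ effectively in terms of $\Lambda$ and $p$. Finally, $a_i\leq b_i\leq q_i/q_{i-1}\leq\lambda$, and the digits determine the period by Theorem \ref{perron}.
\end{proof}

\section{Examples}

\paragraph{A loop for $\Q(2^{1/3})$}
Let $\alpha=2^{1/3}$, $z={}^t(\alpha^2,\alpha,1)$ and $\epsilon=1+\alpha+\alpha^2$. In the notation of Proposition \ref{loop},
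$$
E=\begin{pmatrix}1&2&2\\1&1&2\\1&1&1\end{pmatrix},\qquad
E^{-1}=\begin{pmatrix}-1&0&2\\1&-1&0\\0&1&-1\end{pmatrix},\qquad
E-E^{-1}=\begin{pmatrix}2&2&0\\0&2&2\\1&0&2\end{pmatrix}.
$$
Four subtractions send $(\alpha^2,\alpha,1)$ to $(\alpha^2-\alpha,\alpha-1,2-\alpha^2)=\epsilon^{-1}(\alpha,1,\alpha^2)$, so twelve send $z$ to $\epsilon^{-3}z$. We may use these in part (1) of the construction, with $P=E^3$. Taking $k=4$, we obtain the loop
$$
d(x)\to(x,x,E^{-3}x)\to(E^{-1}x,E^{-2}x,E^{-3}x)\to(E^{-3}x,E^{-4}x,E^{-3}x)\to d(E^{-4}x).
$$

\paragraph{A Jacobi--Perron unit which is a ninth power}
Let $\eta$ be the real root of $x^3-x-1$, and let $\lambda=\eta^9$. Then $\lambda^3-12\lambda^2-7\lambda-1=0$. The vector $(1,7+\lambda^{-1},\lambda)$ has a period of length one, with digits $(7,12)$ and unit $\lambda$. Its lattice is $\Z[\lambda]$, which has discriminant $-23$ and is therefore equal to $\Z[\eta]$. So $k=9$ occurs in Theorem \ref{jpthm} (i) already for $p=1$.

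\end{document}
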